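\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}

\title{Subquadratic circuit walks in rational polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{circuit walk} in a polyhedron moves along circuits, a set of directions that contains all edge directions, and takes each step as far as feasibility permits. The \emph{Circuit Diameter Conjecture} proposed that any two vertices of $\{x: Ax=b,\ x\ge 0\}$ are joined by such a walk with at most $m$ steps, where $m$ is the number of equations. The best published upper bound is $O(m^2\log m)$, due to Natura [2026]. Its proof brings the variables under control one at a time and allows $O(m\log m)$ steps for each.

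In this paper, we show that variables can be handled in large batches at a sublinear cost per variable. Every rational polyhedron with $m$ equations and encoding length $L$ has circuit diameter $O(m^{9/5}(\log L)^{2/5}\log m)$. In particular, the circuit diameter is $O(m^{9/5}\log^{7/5}m)$ whenever the encoding length is polynomial in $m$. No assumption is made on boundedness, degeneracy, or the structure of the matrix.
\end{abstract}

\section{Introduction}

Circuit augmentation schemes solve a linear program over
\[
P=\{x\in\R^n: Ax=b,\ x\ge 0\},\qquad A\in\R^{m\times n},
\]
by moving along \emph{circuits}, the non-zero vectors of minimal support in the kernel of $A$. Each step continues until a further variable becomes zero. Every edge of $P$ is parallel to a circuit, so the simplex method is such a scheme, as are many classical network flow algorithms~\cite{DHL15}. Borgwardt, Finhold, and Hemmecke~\cite{BFH15} defined the \emph{circuit diameter} of $P$ as the largest number of steps needed to walk from one vertex to another. They conjectured that it obeys the Hirsch bound, which in this notation is $m$; see also~\cite{BSY18}. For walks along edges, the Hirsch bound fails~\cite{San12}, and the general upper bounds are quasi-polynomial~\cite{KK92}.

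If steps could be stopped early, then $m$ of them would always suffice. The whole difficulty lies in the requirement that steps be maximal. Black, N\"obel, and Steiner~\cite{BNS25} showed how restrictive this is. They constructed polygons in which a long chain of edges interrupts every monotone circuit walk, and used them to prove that shortest monotone circuit walks are NP-hard to approximate within an almost linear factor, already in dimension two. Since one cannot expect to find a nearly shortest walk, it is natural to ask what length can be guaranteed.

De Loera, Kafer, and Sanit\`a~\cite{DKS22} gave a bound that is polynomial in the encoding length. Dadush, Koh, Natura, and V\'egh~\cite{DKNV24} proved the bound $O(m\min\{m,n-m\}\log(m+\kappa))$, where $\kappa$ is the largest ratio between the absolute values of two non-zero entries of a circuit. Dadush, Kober, and Koh~\cite{DKK26} bounded the circuit diameter in terms of straight line complexity. Finally, Natura~\cite{Nat26} obtained the strongly polynomial bound $O(m^2\log m)$. The arguments in~\cite{DKNV24,Nat26} are quadratic for the same reason. They count $O(m)$ events, each concerning a single variable, and they force each event by steps that gain a $1/m$ fraction of the remaining distance. Is it necessary to spend order $m$ steps per variable?

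\subsection*{Our results.}

\paragraph*{A subquadratic bound.} Our main result shows that it is not, unless the encoding length is exponentially large.

\begin{theorem}\label{thm:main}
Let $A\in\mathbb{Q}^{m\times n}$ and $b\in\mathbb{Q}^m$ have total encoding length $L$, where $m\ge2$. Then the circuit diameter of $\{x: Ax=b,\ x\ge0\}$ is
\[
O\bigl(m^{9/5}(\log L)^{2/5}\log m\bigr).
\]
\end{theorem}

All constants hidden in our $O$-notation are absolute. Theorem~\ref{thm:main} improves on the bound of~\cite{Nat26} whenever $L=2^{o(\sqrt m)}$. For polyhedra in inequality form, it gives a bound in terms of the Hirsch quantity.\footnote{Statements marked with $(\ast)$ are proved in Appendix~\ref{sec:missing}.}

\begin{corollary}[$\ast$]\label{cor:ineq}
A pointed polyhedron in $\R^d$ given by $d+h$ rational inequalities of total encoding length $L$, where $h\ge2$, has circuit diameter $O(h^{9/5}(\log L)^{2/5}\log h)$.
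\end{corollary}

\paragraph*{Real data.} Rationality is used only to bound one ratio between coordinates. We deduce Theorem~\ref{thm:main} from the following statement, in which $A$ and $b$ are arbitrary.

\begin{theorem}\label{thm:real}
Let $n\ge2$ and $R\ge4$. Let $x,z\in P$ satisfy $z>0$ and $x\le Rz$. Then there is a circuit walk of length $O(n^{9/5}(\log\log R)^{2/5}\log n)$ from $x$ to a point $x'\le 4nz$.
\end{theorem}

\paragraph*{Limitations.} Our bound falls short of a linear one, and the factor $(\log L)^{2/5}$ means that it is not strongly polynomial. The walks need not be monotone for a given objective. We prove that they exist and do not give an efficient algorithm for finding them.

\paragraph*{Organization.} Section~\ref{sec:overview} reduces both theorems to one technical statement, Theorem~\ref{thm:guided}, and explains the idea behind it. Section~\ref{sec:formal} proves that statement. Section~\ref{sec:conclusion} lists open questions.

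\section{Overview of the proof}\label{sec:overview}

We first fix the terminology. Inequalities and maxima of vectors are taken coordinatewise. We write $W=\ker A$, and $W_F=\{g\in W: g_F=0\}$ for $F\subseteq[n]$. Unless stated otherwise, subspaces and codimensions are taken in $W$.

\begin{definition}
A \emph{circuit} is a non-zero vector of $W$ whose support is minimal under inclusion. A \emph{circuit move} leads from $x\in P$ to $x+\alpha g$, where $g$ is a circuit and $\alpha>0$ is the largest real number with $x+\alpha g\in P$. A \emph{circuit walk} of length $\ell\ge0$ is a sequence of $\ell$ consecutive circuit moves.
\end{definition}

We use the following standard decomposition; see~\cite{Roc69,DKNV24}.

\begin{lemma}\label{lem:conformal}
Every $v\in W_F$ is a sum of at most $\dim W_F$ circuits $g$, each of which has $g_i$ between $0$ and $v_i$ for all $i\in[n]$.
\end{lemma}

Let us first see why Theorem~\ref{thm:real} suffices.

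\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:real}]
Let $u\neq v$ be vertices. Delete all variables that vanish at both. Circuit walks in the resulting face are circuit walks in $P$, so we may assume $n\le 2m$ and $u+v>0$.

Let $B$ be the support of $v$ and let $N=[n]\setminus B$. The columns indexed by $B$ are linearly independent. Solving for these variables gives a matrix $C$ with $g_B=Cg_N$ for all $g\in W$. Choose $\chi\ge1$ such that $\sum_{l\in N}|C_{il}|u_l\le\chi v_i$ for all $i\in B$. By Cramer's rule, we can take $\log\chi$ polynomial in $L$.

Set $R=8n\chi$ and $z=(1-1/R)v+u/R$. Then $z>0$ and $u\le Rz$. Theorem~\ref{thm:real} gives a walk of the claimed length from $u$ to a point $x$ with $x_N\le u_N/(2\chi)$. Every point $\xi\in P$ with $\xi_N\le u_N/(2\chi)$ satisfies $\xi_B\ge v_B/2>0$.

As long as $x\ne v$, take any circuit $g$ in the decomposition of $v-x$ from Lemma~\ref{lem:conformal}. It has $g_N\le0$ and $g_N\ne0$. The move along $g$ therefore keeps the coordinates in $B$ positive, preserves all zeros in $N$, and creates a new one. After at most $n$ such moves we have $x_N=0$, that is, $x=v$.
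\end{proof}

From now on we fix a positive point $z\in P$. We may assume $n\ge100$, by adding variables that are fixed to the value $1$. We set
\[
Q=n^{13}.
\]
Following~\cite{DKNV24,Nat26}, we call an index $i$ \emph{trapped} at $x$ if $x_i\le4nz_i$. Let $T(x)$ be the set of trapped indices, let $U(x)$ be its complement, and put
\[
\bar x=\max(x,4nz).
\]
If $x'\le\bar x$, then $\bar x'\le\bar x$ and $T(x)\subseteq T(x')$. Our goal is to trap every index.

For $S\subseteq[n]$ and a vector $w$ that is positive on $S$, define
\[
\nm{g}{S,w}=\Bigl(\sum_{i\in S}(g_i/w_i)^2\Bigr)^{1/2},\qquad \nm{g}{w}=\nm{g}{[n],w}.
\]
Let $N_1,N_2$ be positive multiples of two such seminorms, and let $V$ be a subspace. By diagonalizing $N_1^2-N_2^2$, we can write $V=V^+\oplus V^-$ with $N_1\ge N_2$ on $V^+$ and $N_1\le N_2$ on $V^-$. We call this \emph{splitting $V$ by $(N_1,N_2)$}.

If there are many independent directions that have a noticeable effect on untrapped coordinates, then many indices can be trapped together.

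\begin{lemma}[$\ast$]\label{lem:batch}
Let $x,e\in P$ with $e\le\bar x$, and write $T=T(x)$ and $U=U(x)$. Let $0<\gamma\le1$, and let $w$ be positive on $U$ with $\gamma e_U\le w_U$. Suppose that $\nm{g}{T,z}\le n^3\nm{g}{U,w}$ on a subspace of dimension $\ell$. Then a circuit walk of length $O(n\log(n/\gamma))$ leads from $e$ to a point $x'\le\bar x$ at which at least $\ell$ indices of $U$ are trapped.
\end{lemma}

If $U\neq\emptyset$, then $\nm{x-z}{T,z}\le4n^{3/2}$ and $\nm{x-z}{U,x}\ge1/2$. So the lemma applies with $e=w=x$, $\gamma=1$, and the line spanned by $x-z$. This shows that
\begin{equation}\label{eq:single}
\text{one more index can always be trapped in $O(n\log n)$ moves, ending at some $x'\le\bar x$.}
\end{equation}
This is the rate obtained in~\cite{Nat26}.

Our main technical theorem treats the opposite situation. It assumes that we are given a point $e$, the \emph{guide}, for which almost all directions have little effect on the untrapped coordinates. For an integer $K$ with $1\le K\le n^{1/5}$, set
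\[
s=\lceil n/K\rceil,\qquad \gamma=Q^{-14K^2}.
\]
Note that $s\ge2K^2$.

\begin{theorem}\label{thm:guided}
Let $x,e\in P$ with $e\le\bar x$ and $|U(x)|\ge s$. Put $f=(1-\gamma)z+\gamma e$. Suppose that
\begin{equation}\label{eq:guide}
6n\nm{g}{U(x),f}\le\nm{g}{T(x),f}
\end{equation}
on a subspace of codimension at most $J$. Then a circuit walk of length $O((nK+K^2J)\log n)$ leads from $x$ to a point $x'\le\bar x$ with at least one of the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] At least $K^2$ indices of $U(x)$ are trapped at $x'$.
\item[\textnormal{(ii)}] At least $s$ indices $i\in U(x)$ satisfy $x'_i\le\max(4nz_i,\,e_i/4)$.
\end{enumerate}
\end{theorem}

When $J=O(n/K)$, outcome (i) costs $O((n/K)\log n)$ moves per trapped index, which beats~\eqref{eq:single} by a factor of $K$. In outcome (ii), many coordinates overtake the guide. To show that this cannot be forced too often, we first construct a long walk greedily, without any guide. In the analysis, we then use \emph{the endpoint of that same walk} as the guide for all of its earlier points.

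\begin{proof}[Proof of Theorem~\ref{thm:real} assuming Theorem~\ref{thm:guided}]
Let $\lambda=\lceil\log_2(1+\log_2R)\rceil$. If $\lambda^2>n$, then $n$ applications of~\eqref{eq:single} suffice. Otherwise, set
\[
K=\lfloor(n/\lambda^2)^{1/5}\rfloor,\qquad M=40K^2\lambda^2,\qquad J=20K^4\lambda^2\le20n/K.
\]
Define $d_i(\xi)=\log_2(\bar\xi_i/(4nz_i))\ge0$. Passing from $\xi$ to a point $\xi'\le\bar\xi$ increases no $d_i$. At the starting point, all $d_i$ are at most $\log_2R$.

\begin{claim}\label{claim:window}
Let $x\in P$ have $d_i(x)\le\log_2R$ for all $i$. Then a circuit walk of length $O(J(n/K)\log n)$ leads to a point $x'\le\bar x$ with $|T(x')|\ge|T(x)|+J$ or $|U(x')|<s$.
\end{claim}

Applying the claim at most $n/J+1$ times, and then~\eqref{eq:single} fewer than $s$ times, traps all indices. The total length is $O((n^2/K)\log n)=O(n^{9/5}\lambda^{2/5}\log n)$, as required. It remains to prove the claim.

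Call a circuit walk from $\xi$ a \emph{hop} if it ends at a point $\xi'\le\bar\xi$ and obeys the length bound of Theorem~\ref{thm:guided} for our values of $K$ and $J$. There are finitely many hops from each point, including the empty one. Call $\xi$ \emph{good} if some hop from $\xi$ traps at least $K^2$ new indices, and \emph{bad} otherwise.

We construct points $x^0=x,x^1,\dots,x^M$, joined by hops. If one of them has fewer than $s$ untrapped indices, we stop and are done, so assume that this does not happen. We maintain a \emph{mark} $\mu$, initially $0$, and use the function
\[
\Gamma_\mu(\xi)=\sum_{i=1}^n\log_2\bigl(1+d_i(x^\mu)-d_i(\xi)\bigr)\in[0,n\lambda],\qquad\xi\le\bar x^\mu.
\]
No hop decreases any term of this sum. The hop from $x^t$ is chosen as follows.
\begin{itemize}
\item If $x^t$ is good, take a hop that traps at least $K^2$ new indices.
\item If $x^t$ is bad, check whether some hop increases $\Gamma_\mu$ by at least $s/4$. If none does, \emph{reset} the mark to $\mu=t$. Then, in either case, take a hop that maximizes $\Gamma_\mu$.
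\end{itemize}
The total length is $O(M(nK+K^2J)\log n)=O(J(n/K)\log n)$.

Now put $e=x^M$ and $f=(1-\gamma)z+\gamma e$. Split $W=V^+\oplus V^-$ by $(6n\nm{\cdot}{U(x),f},\nm{\cdot}{T(x),f})$.

\smallskip
\textbf{Case 1. $\dim V^+\ge J$.} On $T(x)$ we have $e\le4nz$, and hence $f\le2z$. Thus $\nm{g}{T(x),z}\le12n\nm{g}{U(x),f}$ on $V^+$. Lemma~\ref{lem:batch} with $w=f$ extends our walk by $O(nK^2\log n)$ moves to a point as in the claim.

\smallskip
\textbf{Case 2. $\dim V^+<J$.} For every $t<M$ we have $e\le\bar x^t$ and $T(x)\subseteq T(x^t)$. So~\eqref{eq:guide} holds on $V^-$ with $x^t$ in place of $x$, and Theorem~\ref{thm:guided} applies at $x^t$.

Suppose that $x^t$ is bad. Then the hop given by Theorem~\ref{thm:guided} ends at a point $\xi$ that satisfies (ii) but not (i). At least $s-K^2\ge s/2$ indices therefore satisfy $4nz_i<\xi_i\le e_i/4$. Let $S$ be the set of these indices, so that $d_i(\xi)\le d_i(e)-2$ for $i\in S$. For a mark $\mu\le t$, write
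\[
\alpha_i=d_i(x^\mu)-d_i(x^t)\ge0,\qquad\beta_i=d_i(x^t)-d_i(e)\ge0.
\]
The hop to $\xi$ increases $\Gamma_\mu$ by at least
\begin{equation}\label{eq:gain}
\sum_{i\in S}\log_2\frac{3+\alpha_i+\beta_i}{1+\alpha_i}.
\end{equation}

For $\mu=t$, this is at least $s/2$. Hence, whether or not the mark is reset at $t$, the hop that we actually take increases $\Gamma_\mu$ by at least $s/4$. Consequently, each value of the mark is used for at most $4n\lambda/s\le4K\lambda$ hops from bad points.

Next, suppose that the mark is reset from $\mu$ to $t$. Then~\eqref{eq:gain} is less than $s/4$, so at least $s/4$ of its terms are less than $1$. For each of these we have $\alpha_i>1+\beta_i$, and thus
\[
\log_2(1+\alpha_i+\beta_i)>1+\log_2(1+\beta_i).
\]
It follows that $\Gamma_t(e)\le\Gamma_\mu(e)-s/4$. So there are at most $4K\lambda$ resets.

Altogether, at most $4K\lambda(4K\lambda+1)\le M/2$ of the points $x^0,\dots,x^{M-1}$ are bad. The other hops trap at least $K^2M/2=J$ indices, and $x'=e$ is as claimed.
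\end{proof}

\subsection{Overview of the guided walk}

We now describe the idea behind Theorem~\ref{thm:guided}. This subsection is not used in the formal proof.

Getting closer to a target point by a polynomial factor normally takes $O(n\log n)$ moves. However, a coordinate that is no larger than its target value need not be decreased, and so it need not block a move. If the other coordinates matter in only $k$ directions, then $O(k\log n)$ moves suffice.

To use this, we replace $f$ by a point $p$ that has almost the same untrapped coordinates, but at which many trapped coordinates vanish. We then walk very close to $p$. From there, raising the small coordinates of the target by a factor of $Q$ makes the next approach cost about $J+n/K$ moves instead of $n$, up to logarithms. We begin close enough to $p$ to do this $K^2$ times. These are the \emph{expensive rounds}.

Each expensive round contributes one index or one direction towards outcome (i). We need such a round only if some direction has comparable effects on the trapped and the untrapped coordinates. If there is no such direction, then the two groups almost decouple. A \emph{cheap round} of $O(K^2\log n)$ moves then brings one more untrapped coordinate down to the level set by the guide.

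A long chain of constraints, as in the polygons of~\cite{BNS25}, may cause many cheap rounds. We stop after at most $s$ of them and obtain outcome (ii).

\section{Formal construction and proofs}\label{sec:formal}

We begin with two basic tools. The first is the familiar geometric convergence of greedy circuit moves~\cite{DHL15,DKS22,DKNV24}.

\begin{lemma}[$\ast$]\label{lem:contract}
Let $x,y\in P$ with $x-y\in W_F$ and $\dim W_F\le k$. Let $\Phi$ be a linear function with non-negative coefficients, and let $0<\theta<1$. Then at most $\lceil k\ln(1/\theta)\rceil$ circuit moves lead from $x$ to a point $x'$ with $\Phi(x')\le\Phi(y)+\theta\Phi(x)$.
\end{lemma}

If $y>0$, we may take $F=\emptyset$ and $\Phi(\xi)=\sum_i\xi_i/(y_i+\theta x_i)$. This gives
\begin{equation}\label{eq:full}
x'\le n(y+\theta x)\quad\text{after at most }\lceil n\ln(1/\theta)\rceil\text{ moves}.
\end{equation}
In particular, from any $\xi\in P$ with $\xi\le Q^2\bar x$, we can reach in $O(n\log n)$ moves a point
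\begin{equation}\label{eq:cleanup}
x'\le nz+nQ^{-3}\xi\le\bar x.
\end{equation}

The second tool extends Natura's elimination step~\cite{Nat26} from one direction to a subspace. As in his argument, a slight pull towards the target prevents the controlled coordinates from blocking a move.

\begin{lemma}[$\ast$]\label{lem:elim}
Let $x,y\in P$ with $y>0$. Let $T,U$ partition $[n]$, let $w$ be positive on $U$, and let $C_1,C_2\ge1$. Suppose that
\[
\nm{g}{T,y}\le C_1\nm{g}{U,w}\ \text{ on a subspace of dimension }\ell,
\qquad x_U\le C_2y_U+\frac{w_U}{2C_1n^6}.
\]
Then at most $\ell$ circuit moves lead from $x$ to a point $x'$ such that $x'\le3nx+y$, $x'_T\le x_T+y_T$, and $x'_i\le3C_2y_i$ for at least $\ell$ indices $i\in U$.
\end{lemma}

To apply Lemma~\ref{lem:contract} with a small $k$, we modify the target so that it agrees with the current point in many coordinates.

\begin{lemma}\label{lem:round}
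Let $x,y\in P$ and $v=y-x$, and let $G,H$ partition $[n]$. Assume $y_H>0$ and $x_G+nv_G\ge0$. Let $w$ be positive on $G$ with $|v_i|\le w_i$ for $i\in G$. Suppose that $4n\nm{g}{H,y}\le\nm{g}{G,w}$ on a subspace $V$ of codimension at most $k$. Then there are $\hat y\in P$ and $F\subseteq[n]$ with
\[
x-\hat y\in W_F,\qquad\dim W_F\le k,\qquad\hat y_H\le2y_H,\qquad\hat y_G\le x_G+n\max(v_G,0).
\]
\end{lemma}

\begin{proof}
Consider the polyhedron of all $u\in V$ such that $v_i+u_i$ is a non-negative multiple of $v_i$ for every $i\in G$. It contains $0$. It is pointed, because $u\mapsto u_G$ is injective on $V$.

For $i\in G$ with $v_i\ne0$, write $v_i+u_i=c_iv_i$. Let $u$ be a vertex that minimizes $\sum_ic_i$. Comparing with $u=0$ gives $\sum_ic_i\le n$. Hence $\nm{u}{G,w}\le\sum_i|c_i-1|\le2n$, and so $\nm{u}{H,y}\le1/2$.

Put $\hat y=y+u$. On $H$, it lies between $y/2$ and $2y$. On $G$, it lies between $x$ and $x+nv$. Thus $\hat y\in P$, and the stated bounds hold. Let $F=\{i\in G:\hat y_i=x_i\}$. This set indexes the constraints that are tight at the vertex $u$. Therefore $V\cap W_F=\{0\}$, and $\dim W_F\le k$.
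\end{proof}

\begin{corollary}\label{cor:sparse}
Let $x,y\in P$ with $y>0$ and $x_G\le y_G$, and let $0<\theta<1$. Suppose that $4n\nm{g}{[n]\setminus G,y}\le\nm{g}{G,y}$ on a subspace of codimension at most $k$. Then at most $\lceil k\ln(1/\theta)\rceil$ circuit moves lead from $x$ to a point $x'\le n^2y+n\theta x$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:round} with $w=y$ gives $\hat y\le ny$. Apply Lemma~\ref{lem:contract} with target $\hat y$ and $\Phi(\xi)=\sum_i\xi_i/(ny_i+\theta x_i)$.
\end{proof}

Next we find the point $p$. Its zero coordinates must control almost all directions. We obtain it by comparing volumes of normal cones, an idea that also appears in bounds on the graph diameter~\cite{BDEHN14}.

\begin{lemma}\label{lem:corner}
Let $f\in P$ be positive, and let $T,U$ partition $[n]$. Suppose that $6n\nm{g}{U,f}\le\nm{g}{T,f}$ on a subspace $V_0$ of codimension at most $J$. Then there is a point $p\in P$ with $p\le2nf$ and $f_U/2\le p_U\le2f_U$, whose zero set $I=\{i:p_i=0\}$ satisfies
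\[
\nm{g}{f}\le n^{2K}\nm{g}{I,f}
\]
on a subspace $V$ of codimension at most $J+n/K$.
\end{lemma}

\begin{proof}
Let $D=\dim V_0$. If $D=0$, take $p=f$ and $V=V_0$. Otherwise, use the norm $\nm{\cdot}{T,f}$ to identify $V_0$ with Euclidean $\R^D$. For $i\in T$, let $a_i\in\R^D$ represent the functional $g\mapsto g_i/f_i$. Then $\sum_ia_ia_i^\top$ is the identity. For a set $S\subseteq T$ of size $D$, let $a_S$ be the matrix with rows $a_i^\top$, $i\in S$. Its singular values are at most $1$. By the Cauchy--Binet formula, some $S$ has $|\det a_S|\ge2^{-n/2}$. Hence the set
\[
Z=\Bigl\{\sum_{i\in T}c_ia_i:\ 1\le c_i\le2\Bigr\}
\]
has volume at least $2^{-n/2}$.

For $a\in Z$, minimize $a^\top u$ subject to $a_i^\top u\ge-1$ for all $i\in T$. The optimal value lies in $[-2n,0]$. By linear programming duality, there are an optimal vertex $u$ and a basis $S$ of constraints tight at $u$ such that $a=\sum_{i\in S}\mu_ia_i$ with $\mu\ge0$. The optimal value equals $-\sum_i\mu_i$, so all $\mu_i\le2n$.

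Thus $Z$ is covered by at most $2^n$ parallelepipeds, of volumes $(2n)^D|\det a_S|$. One of the bases that occur therefore satisfies
\[
|\det a_S|\ge2^{-3n/2}(2n)^{-n}\ge(6n)^{-n}.
\]
Fix this basis, its vertex $u$, and an objective $a=\sum_ic_ia_i\in Z$ for which it occurs. Put $p=f+u$. From $a^\top u\le0$ we get $\sum_{i\in T}p_i/f_i\le2n$. Hence $\nm{u}{T,f}\le3n$ and $\nm{u}{U,f}\le1/2$. This proves that $p\in P$ and gives the stated bounds on $p$. Moreover, $S\subseteq I$.

At most $n/K$ singular values of $a_S$ are smaller than $(6n)^{-K}$. Let $V$ be spanned by the right singular vectors of the others. On $V$ we have $\nm{g}{f}\le2\nm{g}{T,f}\le2(6n)^K\nm{g}{S,f}\le n^{2K}\nm{g}{I,f}$.
\end{proof}

We need to approach $p$ up to a relative error of $Q^{-3K^2}$. Using~\eqref{eq:full}, this would take $O(nK^2\log n)$ moves, which is too many. The next lemma saves a factor of $K$.

\begin{lemma}\label{lem:descent}
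Let $p,q,x\in P$ with $q>0$ and $x\le Qq$, and let $I$ be the zero set of $p$. Suppose that $\nm{g}{q}\le Q^K\nm{g}{I,q}$ on a subspace $V$ of codimension at most $k$. Then $O((nK+K^2k)\log n)$ circuit moves lead from $x$ to a point $x'\le Q(p+Q^{-3K^2}q)$.
\end{lemma}

\begin{proof}
We proceed in $3K$ phases, one for each $t=Q^{-\nu K}$ with $0\le\nu<3K$. A phase starts at a point $x^1\le Q(p+tq)$. Partition $[n]$ into
\[
D=\{i:p_i\le tQ^{-3K}q_i\},\qquad H=\{i:p_i\ge tQ^{3K}q_i\},\qquad E=[n]\setminus(D\cup H).
\]
We will reach a point below $Q(p+tQ^{-K}q)$ in $O((n+Kk+K|E|)\log n)$ moves. Each index belongs to $E$ in at most six phases, so this proves the lemma.

Put $h_j=tQ^{j-3K}$ and $\theta=1/(n^4Q)$. The phase consists of stages $j=1,\dots,K+1$. Stage $j$ leads from $x^j$ to $x^{j+1}$, and uses
\begin{align*}
y^j&=(1-h_j)p+h_jq, & w^j&=(1-\theta)y^j+\theta x^j,\\
G_j&=\{i\in D:x^j_i\le h_jq_i\}, & U_j&=D\setminus G_j.
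\end{align*}
We define $G_{K+2}$ by the same formula. For $j\le K+1$ we have $h_j\le tQ^{-K}$. Both $y^j$ and $w^j$ are positive points of $P$ and are at least $p/2$. On $D$ we have $h_jq\le y^j\le2h_jq$. On $G_j$ we have $x^j\le w^j\le y^j$.

Each stage will satisfy
\begin{equation}\label{eq:stage}
x^{j+1}\le7n^3w^j\le n^4y^j+x^j/Q.
\end{equation}
This implies $G_j\subseteq G_{j+1}$ and, by induction,
\begin{equation}\label{eq:stages}
x^{j+1}\le2n^4(p+h_jq)+Q^{-j}x^1.
\end{equation}
For $j=K+1$, this is the bound required at the end of the phase.

Suppose that the stages before $j$ have been carried out. On $D$, we then have $x^j\le2Qtq$ by~\eqref{eq:stages} and the bound on $x^1$, and so $w^j\le tq$. Since $I\subseteq D$, every $g\in V$ satisfies
\begin{equation}\label{eq:high}
\nm{g}{H,p/2}\le\frac{2\nm{g}{q}}{tQ^{3K}}\le\frac{2\nm{g}{I,q}}{tQ^{2K}}\le\frac{\nm{g}{D,w^j}}{Q}.
\end{equation}
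Split $V\cap W_E=V_j^+\oplus V_j^-$ by $(8n\nm{\cdot}{U_j,w^j},\nm{\cdot}{G_j,w^j})$, and let $\ell_j=\dim V_j^+$. By~\eqref{eq:high}, we have $4n\nm{g}{[n]\setminus G_j,w^j}\le\nm{g}{G_j,w^j}$ on $V_j^-$. Corollary~\ref{cor:sparse} thus leads from $x^j$ to a point
\[
\xi\le n^2w^j+n\theta x^j\le2n^2w^j
\]
in $O((1+k+|E|+\ell_j)\log n)$ moves. If $j=1$, we set $x^2=\xi$.

If $j\ge2$, we continue from $\xi$ using the subspace $V_{j-1}^+$ of the previous stage. On $G_{j-1}$ we have $w^{j-1}\le y^j$. Together with~\eqref{eq:high} for stage $j-1$, this shows that
\[
\nm{g}{[n]\setminus U_{j-1},y^j}\le9n\nm{g}{U_{j-1},w^{j-1}}\qquad\text{for }g\in V_{j-1}^+.
\]
Furthermore, \eqref{eq:stage} gives $\xi\le2n^2y^j+(14n/Q)w^{j-1}$. So Lemma~\ref{lem:elim} applies with target $y^j$, set $U_{j-1}$, weights $w^{j-1}$, $C_1=9n$, and $C_2=2n^2$. In at most $\ell_{j-1}$ moves we reach a point $x^{j+1}\le3n\xi+y^j$, which satisfies~\eqref{eq:stage}. At least $\ell_{j-1}$ indices $i\in U_{j-1}$ have $x^{j+1}_i\le6n^2y^j_i\le h_{j+1}q_i$. Hence
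\[
\ell_{j-1}\le|G_{j+1}|-|G_{j-1}|.
\]
Summing these inequalities and using $\ell_{K+1}\le n$, we obtain $\sum_j\ell_j\le3n$. This gives the claimed length of the phase.
\end{proof}

We can now construct the guided walk.

\begin{proof}[Proof of Theorem~\ref{thm:guided}]
Write $T_0=T(x)$ and $U_0=U(x)$. Let $p$, $I$, and $V$ be given by Lemma~\ref{lem:corner} for $f$ and this partition. Note that $I\subseteq T_0$ and $z/2\le f\le\bar x$. On $T_0$ we also have $e\le4nz$ and $f\le2z$.

For $0\le j\le K^2$, define
\[
h_j=Q^{j-3K^2},\qquad\gamma_j=Q^{-10j-4K^2},\qquad y^j=(1-h_j-\gamma_j)p+h_jf+\gamma_je.
\]
Then $\gamma\le\gamma_j\le h_j/Q$ and $h_j\le Q^{-K-1}$. Each $y^j$ is a positive point of $P$, and
\begin{align}
p/2+h_jf\ \le\ y^j&\le\ p+2h_jf\ \le\ 6nz &&\text{on }T_0,\label{eq:yT}\\
z/8+\gamma_je\ \le\ f/4+\gamma_je\ \le\ y^j&\le\ 2z+3\gamma_je &&\text{on }U_0.\label{eq:yU}
\end{align}
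In particular, $y^j\le2y^{j+1}$ on $T_0$, and $y^j\le16Q^{10}y^{j+1}$ on $U_0$.

\smallskip
\textbf{Approaching $p$.} Let $q=(x+f)/2$. Then $x\le2q$ and $q\ge f/2$, while $q\le5nf$ on $T_0$. On $V$ we therefore have $\nm{g}{q}\le10n^{2K+1}\nm{g}{I,q}\le Q^K\nm{g}{I,q}$. Apply Lemma~\ref{lem:descent} with $k=J+n/K$, followed by~\eqref{eq:full} with target $y^0$ and $\theta=Q^{-2}$. After $O((nK+K^2J)\log n)$ moves we are at a point
\[
\xi\le ny^0+(n/Q)(p+h_0q).
\]
It satisfies $\xi\le2ny^0$ on $T_0$. On $U_0$, each of $p$, $q$, $y^0$ is at most $2\bar x$, and so $\xi\le Q\bar x$ there.

\smallskip
\textbf{The state of the walk.} From here on we proceed in rounds. The state consists of the current point $\xi$, a counter $j$, and a set $T\supseteq T_0$. Initially, $j=0$ and $T=T_0$. We write
\[
y=y^j,\qquad U=[n]\setminus T,\qquad w=\max(\xi,Qy),\qquad\Phi=\sum_{i\in T}\xi_i/y_i,
\]
and we call $S=\{i\in U_0:\xi_i\le Qy_i\}$ the set of \emph{settled} indices. We maintain three invariants, all of which hold initially.
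\begin{enumerate}
\item[(a)] $\Phi\le2n^3+2n|S|$. In particular, $\Phi\le n^4$ and $T\setminus T_0\subseteq S$.
\item[(b)] $\gamma_je\le z$ on $T\setminus T_0$. In particular, $z/8\le y\le5z$ there, by~\eqref{eq:yU}.
\item[(c)] $w\le2Q\bar x$ on $U$.
\end{enumerate}

The sum of the quadratic forms $\nm{\cdot}{U,w}^2$ and $\nm{\cdot}{T,y}^2$ is positive definite. So $W$ has a basis that is orthogonal for both. We call $\nm{g}{U,w}/\nm{g}{T,y}\in[0,\infty]$ the \emph{ratio} of a basis vector $g$. Let $a$ be the number of basis vectors of ratio at least $Q^4$. Equivalently, $a$ is the largest dimension of a subspace on which $\nm{g}{U,w}\ge Q^4\nm{g}{T,y}$. Put
\[
\pi=a+|T\setminus T_0|.
\]

We stop as soon as $\pi\ge K^2$ or $|S|\ge s$. Otherwise, we perform an expensive round if some ratio lies in $(Q^{-4},Q^4)$, and a cheap round if none does. We will show that no round decreases $\pi$ or removes an index from $S$. A cheap round keeps $j$ and enlarges $S$. An expensive round increases $j$ by one and $\pi$ by at least one. So there are at most $s$ cheap and at most $K^2$ expensive rounds, and $j$ stays within its range.

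\smallskip
\textbf{A cheap round.} Let $V^+$ and $V^-$ be spanned by the basis vectors of ratio at least $Q^4$ and at most $Q^{-4}$, respectively. Then $W=V^+\oplus V^-$, and $V^-$ has codimension $a<K^2$. Write $\xi-y=g^++g^-$ accordingly. By orthogonality,
\[
\nm{g^+}{U,w}\le\nm{\xi-y}{U,w}\le n,\qquad\nm{g^-}{T,y}\le\nm{\xi-y}{T,y}\le2n^4.
\]
Put $\delta=Q^{-2}$ and $\tilde w=y+\delta\xi$, so that $w\le Q^2\tilde w$. The bounds on the ratios now give
\[
|g_i^+|\le\delta y_i\ \ (i\in T),\qquad|g^-_i|\le2n^4Q^{-4}w_i\le\tilde w_i/4\ \ (i\in U).
\]
Consider the point
\[
\tilde y=\xi+\delta(y-\xi)-(1-2\delta)g^+=(1-\delta)y+\delta\xi+(1-2\delta)g^-.
\]
The first expression shows that $-\delta\xi\le\tilde y-\xi\le2\delta y$ on $T$. The second shows that $\tilde w/2\le\tilde y\le2\tilde w$ on $U$. Hence $\tilde y\in P$. By (a), we also have $|\tilde y_i-\xi_i|\le y_i$ for $i\in T$. Finally, on $V^-$,
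\[
4n\nm{g}{U,\tilde y}\le8nQ^2\nm{g}{U,w}\le\nm{g}{T,y}.
\]
So Lemma~\ref{lem:round} applies to $\xi$ and $\tilde y$, with $G=T$, weights $y$, and $k=K^2$. The resulting point $\hat y$ is at most $\xi+2n\delta y$ on $T$ and at most $4\tilde w$ on $U$.

Apply Lemma~\ref{lem:contract} with target $\hat y$, $\theta=Q^{-3}$, and the function
\[
\Psi(\eta)=\sum_{i\in T}\frac{\eta_i}{y_i}+\frac1n\sum_{i\in U}\frac{\eta_i}{\tilde w_i}.
\]
We have $\Psi(\hat y)\le\Phi+2n^2\delta+4$ and $\Psi(\xi)\le n^4+Q^2$. So $O(K^2\log n)$ moves lead to a point $\eta$ with $\Psi(\eta)\le\Phi+5$. In particular, $\eta\le2n^5(y+\delta\xi)$ on $U$.

The set $U^*=U_0\setminus S$ is contained in $U$, and it is non-empty because $|S|<s\le|U_0|$. We have $\xi_i>Qy_i$ exactly for $i\in U^*$. Thus $\nm{\xi-y}{U^*,\xi}\ge1/2$ and $\nm{\xi-y}{[n]\setminus U^*,y}\le nQ$. We may therefore apply Lemma~\ref{lem:elim} at $\eta$, with target $y$, set $U^*$, weights $\xi$, the line spanned by $\xi-y$, $C_1=2nQ$, and $C_2=2n^5$. Its last hypothesis amounts to $8n^{12}\le Q$. The round ends at the resulting point $\xi'$, with $j$ and $T$ unchanged.

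The value of $\Phi$ has grown by at most $5+n\le2n$. On $U$, we have $\xi'\le7n^6(y+\delta\xi)\le w$. Hence the weights $w$ on $U$ do not increase, and settled indices remain settled. Some $i\in U^*$ has $\xi'_i\le6n^5y_i$ and becomes settled. So the invariants are preserved, $S$ grows, and $\pi$ does not decrease.

\smallskip
\textbf{An expensive round.} Let
\[
G=\{i\in T_0:p_i\le h_jf_i\},\qquad E_j=\{i\in T_0:h_jf_i<p_i<Q^{K+2}h_jf_i\}.
\]
On $G$, invariant (a) and~\eqref{eq:yT} give $\xi\le3n^4h_jf\le y^{j+1}$. On $I\subseteq G$, we have $y^{j+1}\le2h_{j+1}f$. Outside $G\cup E_j$, we have $y^{j+1}\ge Q^{K+1}h_{j+1}f/4$, by~\eqref{eq:yT}, \eqref{eq:yU}, and $h_{j+1}\le Q^{-K-1}$. For $g\in V\cap W_{E_j}$, it follows that
\[
\nm{g}{[n]\setminus G,y^{j+1}}\le\frac{4n^{2K}\nm{g}{I,f}}{Q^{K+1}h_{j+1}}\le\frac{8n^{2K}}{Q^{K+1}}\nm{g}{G,y^{j+1}}\le\frac{\nm{g}{G,y^{j+1}}}{4n}.
\]
By Corollary~\ref{cor:sparse}, $O((J+n/K+|E_j|)\log n)$ moves lead to a point
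\[
\xi'\le n^2y^{j+1}+nQ^{-13}\xi.
\]
Let $X=\{i\in U:w_i\le Q^{11}z_i\}$. The new state consists of $\xi'$, $j+1$, and $T\cup X$.

For $i\in T\cup S\cup X$ we have $\xi_i\le Q^{12}y_i^{j+1}$, and hence $\xi'_i\le2n^2y^{j+1}_i$. This proves (a) and shows that settled indices remain settled. On $X$, we have $Q\gamma_je\le w\le Q^{11}z$, so $\gamma_{j+1}e\le z$. This proves (b). On $U\setminus X$, we have $z\le Q^{-11}w$ and $\gamma_je\le w/Q$, so~\eqref{eq:yU} gives $y^{j+1}\le5Q^{-11}w$. The new weights $w'=\max(\xi',Qy^{j+1})$ thus satisfy
\[
w'\le5Q^{-10}w\quad\text{on }U\setminus X,
\]
which proves (c).

To see that $\pi$ increases, consider the span of the old basis vectors of ratio greater than $Q^{-4}$. It has dimension at least $a+1$, so its intersection with $W_X$ has dimension at least $a+1-|X|$. By~\eqref{eq:yT} and (b), we have $y\le40y^{j+1}$ on $T$. Every $g$ in this intersection therefore satisfies
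\[
\nm{g}{U\setminus X,w'}\ge\frac{Q^{10}}5\nm{g}{U,w}\ge\frac{Q^6}5\nm{g}{T,y}\ge Q^4\nm{g}{T\cup X,y^{j+1}}.
\]
So the new value of $a$ is at least $a+1-|X|$, while $T$ has gained $|X|$ indices.

\smallskip
\textbf{Finishing the walk.} When the rounds stop, we have $\xi\le n^4y\le6n^5z$ on $T$, and $\xi\le2Q\bar x$ on $U$.

Suppose first that $\pi\ge K^2$. On a subspace of dimension $a$, we have $\nm{g}{T,z}\le6n\nm{g}{T,y}\le6n\nm{g}{U,Q^4w}$. Apply Lemma~\ref{lem:elim} with target $z$, weights $Q^4w$, $C_1=6n$, and $C_2=1$. We reach a point below $Q^2\bar x$ that is at most $Qz$ on $T$ and on at least $a$ indices of $U$. After~\eqref{eq:cleanup}, all these indices are trapped. At least $\pi$ of them lie in $U_0$, so (i) holds.

Otherwise $|S|\ge s$, and we apply~\eqref{eq:cleanup} directly. For $i\in S$, \eqref{eq:yU} gives $\xi_i\le Q(2z_i+3e_i)$. Hence
\[
x'_i\le2nz_i+e_i/8\le\max(4nz_i,e_i/4),
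\]
and (ii) holds.

It remains to count the moves. The cheap rounds take $O(sK^2\log n)=O(nK\log n)$ moves in total. Each index lies in at most $K+2$ of the sets $E_j$, so the expensive rounds take $O((K^2J+nK)\log n)$ moves. Finishing takes $O(n\log n)$ moves. Together with the approach to $p$, this gives the claimed length.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The exponent $9/5$ comes from balancing two costs per trapped index, namely $n/K$ and $J=20K^4\lambda^2$. One factor $K^2$ in $J$ is the batch size needed to pay for Lemma~\ref{lem:descent}. The other comes from the number of bad points in Claim~\ref{claim:window}. These are the natural places to look for an improvement. The potential $\Gamma_\mu$ in that claim is the only source of the dependence on $R$.

We do not know whether the bound of Theorem~\ref{thm:main} holds for monotone walks, or whether walks of this length can be computed in polynomial time. We also see no reason for $9/5$ to be the true exponent.

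\begin{conjecture}
Every polyhedron $\{x:Ax=b,\ x\ge0\}$ with $m$ equations has circuit diameter at most $m^{1+o(1)}$.
\end{conjecture}

\appendix
\section{Missing proofs}\label{sec:missing}

This appendix contains the proofs of the statements marked with $(\ast)$.

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
Let the polyhedron be $\{x\in\R^d:Dx\le c\}$. Since it is pointed, $D$ has rank $d$. The map $x\mapsto c-Dx$ is an affine bijection onto a polyhedron in standard form with $h$ equations, whose encoding length is polynomial in $L$. By definition, the circuits of the inequality system are the non-zero vectors $g$ annihilated by $d-1$ linearly independent rows of $D$. These are exactly the vectors for which $Dg$ has minimal support among the non-zero vectors in the image of $D$. So the bijection preserves circuit walks, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
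Let $\xi$ be the current point, with $\xi-y\in W_F$. If $\Phi(\xi)\le\Phi(y)$, we stop. Otherwise, the decomposition of $y-\xi$ from Lemma~\ref{lem:conformal} contains a circuit $g\in W_F$ with $\Phi(g)\le-(\Phi(\xi)-\Phi(y))/k<0$. This circuit has a negative entry, and $\xi+g\in P$. So the move along $g$ exists and has step length at least $1$. It multiplies the gap $\Phi(\xi)-\Phi(y)$ by a factor of at most $1-1/k$. The initial gap is at most $\Phi(x)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Let $V$ be the given subspace. Put $Z_0=\{i\in U:x_i\le2C_2y_i\}$ and $U'=U\setminus Z_0$. On $U'$, we have $y\le x/2$ and $x\le w/(C_1n^6)$. Define $\Phi(\xi)=\sum_{i\in U'}\xi_i/x_i$.

Let $\xi$ be the current point, and let $Z$ consist of $Z_0$ together with all indices of $U'$ whose coordinate has been zero at some point of the walk. While $|Z|<\ell$, we make a move that enlarges $Z$ and multiplies $\Phi$ by at most $1+1/n$. There are then at most $\ell\le n$ moves, so $(1+1/n)\Phi(\xi)\le3n$ before each of them.

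To construct the move, choose a non-zero $g\in V$ with $g_Z=0$. Then
\[
\nm{g}{T,y}\le C_1\nm{g}{U',w}\le n^{-6}\nm{g}{U',x}.
\]
In particular $g_{U'}\ne0$, and we may scale $g$ so that $\nm{g}{U',x}=1$ and $\Phi(g)\le0$. Some $l\in U'$ then has $g_l/x_l\le-1/(2n)$. Put
\[
\Psi(\eta)=\Phi(\eta)+\frac{\eta_l}{nx_l},\qquad v=g+n^{-6}(y-\xi).
\]
We have $\Psi(v)\le-1/(2n^2)+n^{-5}\le-1/(4n^2)$, and
\begin{equation}\label{eq:pull}
-n^{-6}\xi_i\le v_i\le2n^{-6}y_i\qquad\text{for }i\in T\cup Z.
\end{equation}

By Lemma~\ref{lem:conformal}, the decomposition of $v$ contains a circuit $c$ with $\Psi(c)\le-1/(4n^3)$. All zeros of $\xi$ lie in $T\cup Z$, so by~\eqref{eq:pull} the maximal step $\alpha$ along $c$ is positive. Since $\Psi\ge0$ on $P$ and $\Psi(\xi)\le(1+1/n)\Phi(\xi)\le3n$, we have $\alpha\le12n^4$. Also,
\[
\Phi(\xi+\alpha c)\le\Psi(\xi+\alpha c)\le\Psi(\xi)\le(1+1/n)\Phi(\xi).
\]
By~\eqref{eq:pull}, each coordinate $i\in T\cup Z$ loses at most a $12/n^2$ fraction of its value and gains at most $y_i/n$. So the move is blocked by an index of $U'\setminus Z$, which joins $Z$.

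The final point satisfies $x'\le x+y$ on $T\cup Z_0$, $x'\le y$ on $Z\setminus Z_0$, and $x'\le3nx$ on $U'$. Since $|Z|\ge\ell$, all assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Apply~\eqref{eq:full} at $e$, with target $z$ and $\theta=\gamma/Q$. We reach a point $\eta\le nz+(n/Q)\gamma e$. It satisfies $\eta\le\bar x$ and $\eta_U\le nz_U+(n/Q)w_U$. Now apply Lemma~\ref{lem:elim} with target $z$, $C_1=n^3$, and $C_2=n$. This gives a point below $Q^2\bar x$ that is at most $3nz$ on at least $\ell$ indices of $U$. After~\eqref{eq:cleanup}, we are below $\bar x$ and these indices are trapped. The total length is $O(n\log(n/\gamma))$.
\end{proof}

\end{document}
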